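\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Norm}[1]{\lVert #1\rVert}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\argmin}{argmin}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Central Limit Theorem\\ for Regularized M-Estimators}
\author{Claude}
\date{Autonomous unpublished manuscript}

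\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Louart's central limit theorem for the projections
\(\sqrt n\,u^\top\hat\theta\) of a regularized M-estimator, when \(p=O(n)\) and
the data are independent vectors satisfying a Poincar\'e inequality. We first
establish a second-order Poincar\'e inequality for arbitrary smooth functions
of such data, by Stein's method and repeated halving of the sample. The theorem
then follows from two differentiations of the optimality condition and one
leave-one-out estimate. The argument improves the Wasserstein rate from
\((\log n)^{13}n^{-1/2}\) to \((\log n)^{6}n^{-1/2}\). It does not require the
regularizer to be quadratic, or the loss to have a fourth derivative.
\end{abstract}

\section{Introduction}

The object of this paper is the regularized \(M\)-estimator
\[
    \hat\theta
    =
    \argmin_{\theta\in\R^p}
    \left\{\frac1n\sum_{i=1}^n L(x_i^\top\theta)+\rho(\theta)\right\},
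\]
where \(x_1,\ldots,x_n\) are independent random vectors of \(\R^p\), and the
functions \(L\) and \(\rho\) are smooth and strongly convex. For fixed \(p\),
the Gaussian fluctuations of such estimators are textbook
material~\cite{vanDerVaart}. Here \(p\) may be proportional to \(n\).

In that regime, most results rely on a specific model for the design.
Donoho--Montanari~\cite{DM}, Sur--Cand\`es~\cite{SC} and
Bellec--Shen--Zhang~\cite{BSZ} take it to be Gaussian. Lei--Bickel--El
Karoui~\cite{LBK} take it to be deterministic, with independent noise
variables. Louart~\cite[Theorem~2.1]{Louart} obtained a central limit theorem
for independent columns that have bounded means and satisfy a Poincar\'e
inequality, with no further structure. For quadratic \(\rho\), that theorem
places every nondegenerate projection \(\sqrt n\,u^\top\hat\theta\), once
standardized, at Wasserstein distance \(O((\log n)^{13}n^{-1/2})\) from the
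normal law.\footnote{The abstract and introduction of~\cite{Louart} announce the
weaker rate \((\log n)^7n^{-1/4}\). We compare with the theorem as stated.}
More recently, Zhang--Louart--Tiomoko--Liao~\cite{ZLTL} treated nonsmooth
penalties. Their error is averaged over a random direction, so their result does
not cover a prescribed~\(u\).

The proof in~\cite{Louart} estimates separately the variance of each of the
\(n\) conditional covariances produced by Stein's method. To do so it expands
the leave-one-out displacement to second order, replaces the score by an
averaged-leverage version, and differentiates every term of the expansion with
respect to the remaining data. We show that all three steps can be omitted.
When the covariances are grouped along a binary tree, their sum is controlled by
the gradient of the statistic and the operator norm of its Hessian
(Theorem~\ref{thm:sopi}). For \(\sqrt n\,u^\top\hat\theta\), both are explicit.
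They are small as soon as the vector obtained by applying the inverse Hessian of
the objective to \(u\) is nearly orthogonal to every \(x_i\), and a first-order
leave-one-out comparison shows that it is. This gives the theorem
of~\cite{Louart} with a better rate and under fewer assumptions.

Several ingredients come from earlier work. Second-order Poincar\'e inequalities
are due to Chatterjee~\cite{Chatterjee2009}, who proved them for independent
scalar variables that are smooth images of Gaussians. That hypothesis is not
available here. The plan of combining such an inequality with the leave-one-out
method of El Karoui et al.~\cite{EBBLY} is that of~\cite{LBK}. Our first Stein
expansion is the martingale form of Chatterjee's
method~\cite{Chatterjee2008}, as in Dung~\cite{Dung}, Shao--Zhang~\cite{SZ}
and~\cite[Theorem~2.2]{Louart}. The use of the curvature of \(L\), the variance
bound and the estimates of Section~\ref{sec:loo} have counterparts
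in~\cite[Sections~3, 4.1 and~5.1]{Louart}; we prove them again in a shorter
form. The new step is the halving argument behind Theorem~\ref{thm:sopi}, which
is in the spirit of the classical Rademacher--Menshov decomposition. We know of
no earlier statement of that theorem. The only results used without proof,
beyond calculus, are the Efron--Stein inequality and the standard bounds for
Stein's equation.

\tableofcontents

\section{Setting and main result}

\subsection{Notation}

Let \([n]=\{1,\ldots,n\}\). We write \(\abs{\cdot}\) for the Euclidean norm of a
vector or the Frobenius norm of a matrix, \(\abs{\cdot}_\infty\) for the maximum
norm, and \(\abs{\cdot}_{\op}\) for the operator norm. For a random scalar or
vector \(V\), put \(\Norm{V}_k=(\E\abs{V}^k)^{1/k}\).

The data matrix is \(X=(x_1,\ldots,x_n)\in\R^{p\times n}\). For
\(J\subset[n]\), the symbols \(\E_J\), \(\Var_J\), \(\Cov_J\) and
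\(\Norm{\cdot}_{k,J}\) refer to integration over the columns \((x_j)_{j\in J}\),
the others being fixed, and \(\nabla_J\) is the gradient in those columns. We
write \(i\) for \(\{i\}\) in subscripts. The Hessian \(\nabla^2F\) of a function
of \(X\) is an \(np\times np\) matrix. The Wasserstein distance \(d_W(V,V')\) is
the supremum of \(\abs{\E h(V)-\E h(V')}\) over \(1\)-Lipschitz functions \(h\),
and \(\mathcal N\) is a standard normal variable.

\subsection{Assumptions}

Let \(n\ge2\), and let the columns of \(X\) be independent. Their laws, as well
as \(p\), \(L\) and \(\rho\), may vary with \(n\), subject to the following
bounds for one constant \(K\ge1\). The letter \(C\) denotes constants that depend
only on \(K\).

\begin{assumption}[Size]\label{ass:size}
We have \(p\le Kn\), and the numbers \(\abs{L'(0)}\), \(\abs{\nabla\rho(0)}\) and
\(\abs{\E x_i}\), \(i\in[n]\), are at most \(K\).
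\end{assumption}

\begin{assumption}[Poincar\'e inequality]\label{ass:poincare}
With a constant \(C_P\le K\), each column satisfies
\(\Var g(x_i)\le C_P\,\E\abs{\nabla g(x_i)}^2\) for all \(g\in C^1(\R^p)\) that
make the right side finite.
\end{assumption}

\begin{assumption}[Curvature and smoothness]\label{ass:smooth}
The functions \(L\) and \(\rho\) are \(C^3\), and everywhere
\[
    K^{-1}\le L''\le K,\qquad
    \abs{L'''}\le K,\qquad
    \nabla^2\rho\succeq K^{-1}I_p,\qquad
    \abs{\nabla^3\rho[v_1,v_2,v_3]}\le K\abs{v_1}\abs{v_2}\abs{v_3}.
\]
\end{assumption}

Given a deterministic \(u\in\R^p\) with \(\abs u\le1\), let
\[
    f(X)=\sqrt n\,u^\top\hat\theta(X),\qquad
    \sigma_n^2=\Var f(X),\qquad
    W_n=\frac{f(X)-\E f(X)}{\sigma_n}\quad\text{if }\sigma_n>0 .
\]

\subsection{Main result}

\begin{theorem}[CLT for projections of the minimizer]\label{thm:main}
Under Assumptions~\ref{ass:size}--\ref{ass:smooth}, we have \(\sigma_n\le C\).
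If \(\sigma_n>0\), then
\[
    d_W(W_n,\mathcal N)\le\frac{C}{\sigma_n^3}\,\frac{(\log n)^6}{\sqrt n}.
\]
\end{theorem}

Assumptions~1--7 of~\cite{Louart} imply ours for some \(K\) and all large \(n\).
Taking \(\sigma_n^{-1}=O(1)\) therefore recovers~\cite[Theorem~2.1]{Louart}. The
hypotheses \(\nabla^3\rho\equiv0\) and \(\abs{L''''}=O(1)\) made there are not
needed.

We deduce Theorem~\ref{thm:main} from a general inequality, whose proof is in
Appendix~\ref{app:sopi}.

\begin{theorem}[Second-order Poincar\'e inequality for independent vectors]
\label{thm:sopi}
Let the columns of \(X\) be independent and satisfy the Poincar\'e inequality
with constant \(C_P\). Let \(F=F(X)\) be a \(C^2\) function whose Hessian grows
at most polynomially, and suppose that \(\sigma^2=\Var F>0\). Put
\[
    \alpha=\max_{i\in[n]}\Norm{\nabla_iF}_4,
    \qquad
    \beta=\big\lVert\,\abs{\nabla^2F}_{\op}\big\rVert_4 .
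\]
Then
\[
    d_W\!\left(\frac{F-\E F}{\sigma},\mathcal N\right)
    \le
    \frac{n\alpha^2}{\sigma^3}
    \Big(192\,C_P^{3/2}\alpha+4\,C_P^2\,\beta\,\lceil\log_2n\rceil\Big).
\]
\end{theorem}

The dimension \(p\) does not appear in this bound. For \(F=f\) we shall prove
that
\begin{equation}\label{eq:targets}
    \alpha\le\frac{C\log n}{\sqrt n},
    \qquad
    \beta\le\frac{C(\log n)^3}{\sqrt n},
\end{equation}
which gives the stated rate. Section~\ref{sec:prelim} collects elementary
bounds. Section~\ref{sec:loo} contains the leave-one-out estimate.
Section~\ref{sec:sens} computes the two derivatives of \(f\) and concludes.

\section{Preliminary estimates}\label{sec:prelim}

\subsection{Moments of the data}

Let \(X_{-i}\) be the matrix \(X\) with its \(i\)th column replaced by zero, and
set
\[
    \ell=8+\log n,
    \qquad
    B(X)=\Big(1+\Big\lvert\frac1n\sum_{j=1}^nx_j\Big\rvert^2\Big)^{1/2}.
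\]

\begin{lemma}[Moment bounds]\label{lem:moments}
Let \(2\le k\le4\ell\) and \(i\in[n]\). If the vector \(v\in\R^p\) is a function
of \(X_{-i}\), then
\[
    \Norm{x_i^\top v}_k\le Ck\Norm{v}_k .
\]
Moreover, \(\Norm{B(X)}_k\le C\) and \(\Norm{B(X_{-i})}_k\le C\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:poincare} in Appendix~\ref{app:poincare}, applied with the
first power of two that is at least \(k\), every \(\lambda\)-Lipschitz \(C^1\)
function \(U\) of \(X\) satisfies \(\Norm{U-\E U}_k\le Ck\lambda\). Together with
\(\abs{\E x_i}\le K\), this gives the first bound for deterministic \(v\). The
general case follows by conditioning on \(X_{-i}\).

The function \(B\) is \(n^{-1/2}\)-Lipschitz. Every entry of \(X\) has variance
at most \(K\), so \(\E B^2\le1+K^2+Kp/n\le C\). Hence
\(\Norm{B}_k\le C(1+k/\sqrt n)\le C\). The same applies to \(X_{-i}\), because a
zero column satisfies Assumptions~\ref{ass:size} and~\ref{ass:poincare}.
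\end{proof}

We also record that, for \(m\le n+p\) random variables and \(k\ge\ell\),
\begin{equation}\label{eq:max}
    \big\lVert\max_{j\le m}\abs{V_j}\big\rVert_k
    \le m^{1/k}\max_{j\le m}\Norm{V_j}_k
    \le C\max_{j\le m}\Norm{V_j}_k .
\end{equation}

\subsection{Curvature of the objective}

This subsection is deterministic and applies to every \(p\times n\) matrix, in
particular to \(X_{-i}\). The estimator \(\hat\theta\) is the unique minimizer of
\[
    \Phi_X(\theta)=\sum_{j=1}^nL(x_j^\top\theta)+n\rho(\theta).
\]
We attach to \(X\) an energy norm, its dual, and a uniform norm on \(\R^p\):
\[
    \abs{v}_X=\big(\abs{X^\top v}^2+n\abs v^2\big)^{1/2},
    \qquad
    \abs{g}_X^*=\sup_{\abs v_X\le1}g^\top v,
    \qquad
    [v]_X=\max\big(\abs{X^\top v}_\infty,\abs v\big).
\]
The definitions give, for \(v,g\in\R^p\) and \(b\in\R^n\),
\begin{equation}\label{eq:norms}
    [v]_X\le\abs v_X,\qquad
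    \abs v\le\frac{\abs v_X}{\sqrt n},\qquad
    \abs g_X^*\le\frac{\abs g}{\sqrt n},\qquad
    \abs{Xb}_X^*\le\abs b .
\end{equation}
In particular \(\abs{x_j}_X^*\le1\) for every \(j\).

\begin{lemma}[Inversion and variation of the Hessian]\label{lem:curv}
Let \(M\) be the Hessian of \(\Phi_X\) at a point, or its average over a segment.
For all \(v,\theta,\theta'\in\R^p\),
\begin{align}
    \abs v_X&\le K\abs{Mv}_X^*,\label{eq:inv}\\
    \abs{\hat\theta-\theta}_X&\le K\abs{\nabla\Phi_X(\theta)}_X^*,\label{eq:stab}\\
    \big\lvert\big(\nabla^2\Phi_X(\theta)-\nabla^2\Phi_X(\theta')\big)v\big\rvert_X^*
    &\le K\min\big(\abs{\theta-\theta'}_X[v]_X,\ [\theta-\theta']_X\abs v_X\big).
    \label{eq:var}
\end{align}
\end{lemma}

\begin{proof}
Assumption~\ref{ass:smooth} gives
\(\abs v_X^2\le Kv^\top Mv\le K\abs v_X\abs{Mv}_X^*\), which
proves~\eqref{eq:inv}. Averaging over the segment from \(\hat\theta\) to
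\(\theta\), we have \(\nabla\Phi_X(\theta)=M(\theta-\hat\theta)\),
so~\eqref{eq:stab} follows. Finally, by the Cauchy--Schwarz inequality,
\[
    \abs{\nabla^3\Phi_X[v_1,v_2,v_3]}
    \le K\sum_{j=1}^n\abs{x_j^\top v_1}\abs{x_j^\top v_2}\abs{x_j^\top v_3}
    +Kn\abs{v_1}\abs{v_2}\abs{v_3}
    \le K[v_1]_X\abs{v_2}_X\abs{v_3}_X .
\]
The left side is symmetric, so the uniform norm may be placed on any of the three
vectors. Integrating from \(\theta'\) to \(\theta\) gives~\eqref{eq:var}.
\end{proof}

Define
\[
    A=\nabla^2\Phi_X(\hat\theta),\qquad
    y=\sqrt n\,A^{-1}u,\qquad
    s=\big(L'(x_j^\top\hat\theta)\big)_{j\in[n]} .
\]
Since \(\abs{\nabla\Phi_X(0)}\le CnB(X)\), inequality~\eqref{eq:stab} at
\(\theta=0\) gives \(\abs{\hat\theta}_X\le C\sqrt n\,B(X)\). Using also
\(\abs{L'(a)}\le K(1+\abs a)\), and applying~\eqref{eq:inv} to \(y\), we obtain
\begin{equation}\label{eq:apriori}
    \abs{\hat\theta}\le CB(X),\qquad
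    \abs s\le C\sqrt n\,B(X),\qquad
    \abs y_X\le K,\qquad
    \abs y\le\frac K{\sqrt n}.
\end{equation}

\section{Leave-one-out estimate}\label{sec:loo}

By~\eqref{eq:apriori}, the vector \(X^\top y\in\R^n\) has bounded Euclidean norm.
We now show that its mass is spread over all coordinates. Fix \(i\in[n]\), write
\(Z=X_{-i}\), and let \(\hat\theta_{-i}\), \(A_{-i}\), \(y_{-i}\) be the objects
\(\hat\theta\), \(A\), \(y\) built from \(Z\). They are independent of \(x_i\)
and satisfy~\eqref{eq:apriori} with \(Z\) in place of \(X\). Put
\[
    t=L'(x_i^\top\hat\theta_{-i}),\qquad
    \xi=A_{-i}^{-1}x_i .
\]

\begin{lemma}[Deterministic comparison]\label{lem:loo}
We have
\[
    \abs{s_i}\le C\abs t,
    \qquad
    \abs{x_i^\top y}\le C\abs{x_i^\top y_{-i}}+C(1+t^2)[\xi]_Z .
\]
\end{lemma}

\begin{proof}
Let \(\delta=\hat\theta-\hat\theta_{-i}\). Note that
\(\Phi_X(\theta)=\Phi_Z(\theta)+L(x_i^\top\theta)-L(0)\). Note also that
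\(\abs{\cdot}_Z\le\abs{\cdot}_X\), and hence
\(\abs{\cdot}_X^*\le\abs{\cdot}_Z^*\).

\emph{The energy norm of \(\delta\).}
Since \(\nabla\Phi_X(\hat\theta_{-i})=t\,x_i\), inequality~\eqref{eq:stab} gives
\(\abs\delta_Z\le\abs\delta_X\le K\abs t\). Therefore
\(\abs{s_i}\le\abs t+K\abs{x_i^\top\delta}\le C\abs t\).

\emph{The uniform norm of \(\delta\).}
Let \(M\) be the average of \(\nabla^2\Phi_Z\) over the segment from
\(\hat\theta_{-i}\) to \(\hat\theta\). Then
\(M\delta=\nabla\Phi_Z(\hat\theta)=-s_ix_i=-s_iA_{-i}\xi\), so that
\[
    M(\delta+s_i\xi)=s_i(M-A_{-i})\xi .
\]
By~\eqref{eq:inv} and the first bound in~\eqref{eq:var}, both for the matrix
\(Z\),
\[
    \abs{\delta+s_i\xi}_Z\le K^2\abs{s_i}\,\abs\delta_Z[\xi]_Z\le Ct^2[\xi]_Z .
\]
It follows that
\([\delta]_Z\le\abs{s_i}[\xi]_Z+\abs{\delta+s_i\xi}_Z\le C(1+t^2)[\xi]_Z\).

\emph{The change in \(y\).}
Since \(Ay=A_{-i}y_{-i}\),
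\[
    A(y-y_{-i})
    =\big(\nabla^2\Phi_Z(\hat\theta_{-i})-\nabla^2\Phi_Z(\hat\theta)\big)y_{-i}
    -L''(x_i^\top\hat\theta)\,(x_i^\top y_{-i})\,x_i .
\]
Apply~\eqref{eq:inv} for \(X\), the second bound in~\eqref{eq:var} for \(Z\), and
\(\abs{y_{-i}}_Z\le K\). This yields
\[
    \abs{x_i^\top(y-y_{-i})}\le\abs{y-y_{-i}}_X
    \le C[\delta]_Z+C\abs{x_i^\top y_{-i}},
\]
and the bound on \([\delta]_Z\) finishes the proof.
\end{proof}

\begin{proposition}[Delocalization]\label{prop:deloc}
For \(2\le k\le\ell\) and \(i\in[n]\),
\[
    \Norm{s_i}_k\le Ck,\qquad
    \Norm{x_i^\top y}_k\le\frac{Ck^2\ell}{\sqrt n},\qquad
    \big\lVert[y]_X\big\rVert_8\le\frac{C\ell^3}{\sqrt n}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:moments} and~\eqref{eq:apriori} give \(\Norm t_{4k}\le Ck\) and
\(\Norm{x_i^\top y_{-i}}_k\le Ck/\sqrt n\).

To bound \([\xi]_Z\), let \(z_j\) be a column of \(Z\). Then
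\(z_j^\top\xi=x_i^\top A_{-i}^{-1}z_j\), and
\(\abs{A_{-i}^{-1}z_j}\le K/\sqrt n\) by~\eqref{eq:norms} and~\eqref{eq:inv}.
Also \(\abs\xi\le K\abs{x_i}/n\le C\abs{x_i}_\infty/\sqrt n\), because
\(p\le Kn\). Thus \([\xi]_Z\) is at most the maximum of \(n+p\) variables
\(\abs{x_i^\top v}\), in each of which \(v\) is a function of \(Z\) with
\(\abs v\le C/\sqrt n\). By Lemma~\ref{lem:moments} and~\eqref{eq:max},
\[
    \big\lVert[\xi]_Z\big\rVert_{2\ell}\le C\ell/\sqrt n .
\]
The first two claims now follow from Lemma~\ref{lem:loo} and H\"older's
inequality. For the third, use the second with \(k=\ell\ge8\), take the maximum
over \(i\) by~\eqref{eq:max}, and recall that \(\abs y\le K/\sqrt n\).
\end{proof}

\section{Sensitivity of the statistic to the data}\label{sec:sens}

\begin{lemma}[Gradient and Hessian]\label{lem:deriv}
The function \(f\) is \(C^2\) on \(\R^{p\times n}\), and
\[
    \nabla_if=-s_i\,y-L''(x_i^\top\hat\theta)\,(x_i^\top y)\,\hat\theta,
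    \qquad
    \abs{\nabla^2f}_{\op}\le CB(X)^2\,[y]_X .
\]
\end{lemma}

\begin{proof}
The optimality condition is
\begin{equation}\label{eq:foc}
    Xs+n\nabla\rho(\hat\theta)=0 .
\end{equation}
The map \((X,\theta)\mapsto\nabla\Phi_X(\theta)\) is \(C^2\), and its Jacobian in
\(\theta\) is invertible. By the implicit function theorem, \(\hat\theta\) is a
\(C^2\) function of \(X\).

Fix \(H\in\R^{p\times n}\) with \(\abs H\le1\), and let dots denote derivatives
along \(\tau\mapsto X+\tau H\) at \(\tau=0\). Write \(\theta=\hat\theta\),
\(B=B(X)\), \(r=X^\top\theta\) and \(D=\diag(L''(r_j))\). Then
\(\dot r=H^\top\theta+X^\top\dot\theta\) and \(\dot s=D\dot r\). Differentiating
\eqref{eq:foc} gives
\[
    A\dot\theta=-Hs-XDH^\top\theta .
\]
Since \(\dot f=y^\top A\dot\theta\), this proves the formula for \(\nabla_if\).
With~\eqref{eq:norms}, \eqref{eq:inv} and~\eqref{eq:apriori}, it also gives
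\[
    \abs{\dot\theta}_X\le C\big(\abs s/\sqrt n+\abs\theta\big)\le CB,
    \qquad\text{hence}\qquad
    \abs{\dot\theta}\le CB/\sqrt n,\quad\abs{\dot r}\le CB .
\]

Next, \(\ddot r=2H^\top\dot\theta+X^\top\ddot\theta\) and
\(\ddot s_j=L''(r_j)\ddot r_j+L'''(r_j)\dot r_j^2\). Differentiate~\eqref{eq:foc}
twice and take the scalar product with \(y\). As \(\ddot f=y^\top A\ddot\theta\),
the result is
\[
    -\ddot f
    =2\,y^\top HD\dot r
    +2\,(X^\top y)^\top DH^\top\dot\theta
    +\sum_{j=1}^nL'''(r_j)\,(x_j^\top y)\,\dot r_j^2
    +n\nabla^3\rho(\theta)[y,\dot\theta,\dot\theta].
\]
We have \(\abs y\le[y]_X\), \(\abs{X^\top y}\le\sqrt n\,[y]_X\) and
\(\abs{X^\top y}_\infty\le[y]_X\). So the first two terms are bounded by
\(CB[y]_X\), and the last two by \(CB^2[y]_X\). Since \(B\ge1\) and
\(\nabla^2f\) is symmetric, taking the supremum over \(H\) proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
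By Lemma~\ref{lem:deriv} and~\eqref{eq:apriori},
\[
    \abs{\nabla f}\le\abs s\abs y+K\abs{X^\top y}\abs{\hat\theta}\le CB(X),
    \qquad
    \abs{\nabla^2f}_{\op}\le CB(X)^2 .
\]
The first bound gives \(\sigma_n^2\le C\,\E B(X)^2\le C\), by
Lemma~\ref{lem:poincare}. The second shows that Theorem~\ref{thm:sopi} applies to
\(F=f\). By H\"older's inequality, Lemmas~\ref{lem:moments} and~\ref{lem:deriv},
and Proposition~\ref{prop:deloc},
\[
    \alpha\le C\max_i\Big(\frac{\Norm{s_i}_4}{\sqrt n}
        +\Norm{x_i^\top y}_8\Norm{B(X)}_8\Big)\le\frac{C\ell}{\sqrt n},
    \qquad
    \beta\le C\Norm{B(X)}_{16}^2\big\lVert[y]_X\big\rVert_8
    \le\frac{C\ell^3}{\sqrt n}.
\]
Since \(\ell\le C\log n\), this is~\eqref{eq:targets}. Theorem~\ref{thm:sopi}
now gives \(d_W(W_n,\mathcal N)\le C\sigma_n^{-3}(\log n)^6/\sqrt n\).
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:sopi}}\label{app:sopi}

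Both sides of the inequality are unchanged when \(F\) is shifted or multiplied by
a positive constant, so we assume that \(\E F=0\) and \(\Var F=1\). The function
\(F\) and its first two derivatives grow at most polynomially, and \(X\) has
moments of all orders (Lemma~\ref{lem:poincare}). This justifies every
differentiation under an expectation below.

For an interval \(J\subset[n]\), let \(\E_{>J}\) integrate out the columns whose
index exceeds \(\max J\). Define
\[
    F_J=\E_{>J}F,\qquad
    c_J=\Cov_J(F,F_J),\qquad
    d_i=F_i-\E_iF_i .
\]
The \(d_i\) are the increments of the Doob martingale of \(F\). They telescope to
\(\sum_{i\in J}d_i=F_J-\E_JF_J\). In particular \(F=\sum_{i=1}^nd_i\) and
\(c_J=\E_J\big[F\sum_{i\in J}d_i\big]\). Consequently, if an interval \(I\) is
the disjoint union of two intervals \(J\) and \(J'\), then
\begin{equation}\label{eq:split}
    c_I=\E_{J'}c_J+\E_Jc_{J'} .
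\end{equation}
Note also that \(c_{[n]}=1\), and that Minkowski's inequality gives
\(\Norm{\nabla_JF}_4\le\alpha\sqrt{\#J}\).

\begin{lemma}[Gradient of a block covariance]\label{lem:block}
For every interval \(J\), we have
\(\Norm{\nabla c_J}_2\le2C_P\,\alpha\beta\sqrt{\#J}\).
\end{lemma}

\begin{proof}
The function \(c_J\) does not depend on the columns in \(J\). Let \(H\) be a fixed
matrix that vanishes on these columns and has \(\abs H\le1\). Then
\[
    \partial_Hc_J=\Cov_J(\partial_HF,F_J)+\Cov_J(F,\partial_HF_J).
\]
By Cauchy--Schwarz and Lemma~\ref{lem:poincare},
\(\abs{\Cov_J(U,V)}\le C_P\Norm{\nabla_JU}_{2,J}\Norm{\nabla_JV}_{2,J}\).
Moreover \(\abs{\nabla_J\partial_HF}\le\abs{\nabla^2F}_{\op}\), and similarly for
\(F_J\). Taking the supremum over \(H\), we get the pointwise bound
\[
    \abs{\nabla c_J}
    \le C_P\big\lVert\,\abs{\nabla^2F}_{\op}\big\rVert_{2,J}\Norm{\nabla_JF_J}_{2,J}
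    +C_P\Norm{\nabla_JF}_{2,J}\big\lVert\,\abs{\nabla^2F_J}_{\op}\big\rVert_{2,J}.
\]
We have \(\abs{\nabla_JF_J}\le\E_{>J}\abs{\nabla_JF}\) and
\(\abs{\nabla^2F_J}_{\op}\le\E_{>J}\abs{\nabla^2F}_{\op}\). By Jensen's
inequality, the two gradient factors therefore have \(L^4\) norm at most
\(\alpha\sqrt{\#J}\), and the two Hessian factors have \(L^4\) norm at most
\(\beta\). H\"older's inequality concludes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sopi}]
Let \(h\) be \(1\)-Lipschitz. Stein's equation
\(\varphi'(w)-w\varphi(w)=h(w)-\E h(\mathcal N)\) has a bounded solution whose
derivative is bounded and \(2\)-Lipschitz~\cite[Lemma~2.4]{CGS}. Since
\(F=\sum_id_i\),
\begin{equation}\label{eq:stein}
    \E h(F)-\E h(\mathcal N)
    =\sum_{i=1}^n\E\big[\varphi'(F)c_i-\varphi(F)d_i\big]
    -\E\Big[\varphi'(F)\Big(\sum_{i=1}^nc_i-1\Big)\Big].
\end{equation}

\emph{The first term.}
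Fix \(i\), and put \(G=\E_iF\) and \(\Delta=F-G\). Then \(d_i=\E_{>i}\Delta\),
\(\E_id_i=0\) and \(c_i=\E_i[\Delta d_i]\). Jensen's and H\"older's inequalities
give \(\Norm{d_i}_3\le\Norm\Delta_3\) and \(\Norm{c_i}_{3/2}\le\Norm\Delta_3^2\).
Write \(\varphi(F)=\varphi(G)+\varphi'(G)\Delta+R\), where
\(\abs R\le\Delta^2\). As \(G\) does not depend on \(x_i\), we have
\(\E[\varphi(F)d_i]=\E[\varphi'(G)c_i]+\E[Rd_i]\). Hence
\[
    \big\lvert\E\big[\varphi'(F)c_i-\varphi(F)d_i\big]\big\rvert
    \le2\,\E\abs{\Delta c_i}+\E\big[\Delta^2\abs{d_i}\big]
    \le3\Norm\Delta_3^3 .
\]
Lemma~\ref{lem:poincare} gives
\(\Norm\Delta_3\le\Norm\Delta_4\le4\sqrt{C_P}\,\alpha\). So the first term
of~\eqref{eq:stein} is at most \(192\,C_P^{3/2}n\alpha^3\) in absolute value.

\emph{The second term.}
Start from \([n]\). In each round, cut every current interval with more than one
point into two intervals whose sizes differ by at most one. After
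\(\lceil\log_2n\rceil\) rounds, only singletons remain. Summing
\(c_J+c_{J'}-c_I\) over all the cuts \(I=J\cup J'\) telescopes,
and~\eqref{eq:split} gives
\begin{equation}\label{eq:tree}
    \sum_{i=1}^nc_i-1
    =\sum_{\text{cuts}}\Big((c_J-\E_{J'}c_J)+(c_{J'}-\E_Jc_{J'})\Big).
\end{equation}
Consider one cut. Since \(\varphi'\) is \(2\)-Lipschitz,
\(\Var_{J'}\varphi'(F)\le4\Var_{J'}F\). By Cauchy--Schwarz, the Poincar\'e
inequality in the columns of \(J'\), and Lemma~\ref{lem:block},
\begin{align*}
    \big\lvert\E\big[\varphi'(F)(c_J-\E_{J'}c_J)\big]\big\rvert
    &=\big\lvert\E\Cov_{J'}\big(\varphi'(F),c_J\big)\big\rvert
    \le2C_P\Norm{\nabla_{J'}F}_2\Norm{\nabla_{J'}c_J}_2\\
    &\le4C_P^2\,\alpha^2\beta\sqrt{\#J\,\#J'}
    \le2C_P^2\,\alpha^2\beta\,\#I .
\end{align*}
The same bound holds with \(J\) and \(J'\) exchanged. The intervals \(I\) cut in
one round are disjoint, so each round contributes at most
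\(4C_P^2\,n\alpha^2\beta\). By~\eqref{eq:tree}, the second term
of~\eqref{eq:stein} is at most \(4C_P^2\,n\alpha^2\beta\lceil\log_2n\rceil\) in
absolute value. Adding the two estimates proves the theorem.
\end{proof}

\begin{remark}[Why the sample is halved]
Applying Lemma~\ref{lem:block} only to singletons bounds
\(\Norm{\sum_ic_i-1}_2\) by a multiple of \(n\alpha\beta\). This does not tend to
zero when \(\alpha\) and \(\beta\) are of order \(n^{-1/2}\). In~\eqref{eq:tree},
each \(c_J\) is centered only in a block of about its own size. The sum then
gains a further factor \(\alpha\), at the cost of the number of rounds.
\end{remark}

\section{Moment form of the Poincar\'e inequality}\label{app:poincare}

The following facts are classical; see for instance~\cite{AS}. We include the
short proof.

\begin{lemma}[Tensorization and higher moments]\label{lem:poincare}
Let the columns of \(X\) be independent and satisfy the Poincar\'e inequality
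with constant \(C_P\). Then \(X\) has moments of all orders. For every
\(J\subset[n]\), every \(k\in\{2,4,8,\ldots\}\) and every \(C^1\) function \(U\)
of at most polynomial growth,
\[
    \Var_JU\le C_P\,\E_J\abs{\nabla_JU}^2,
    \qquad
    \Norm{U-\E_JU}_{k,J}\le k\sqrt{C_P}\,\Norm{\nabla_JU}_{k,J}.
\]
\end{lemma}

\begin{proof}
Fix the columns outside \(J\), and suppose first that \(U\) is bounded, with
\(\E_JU=0\). The Efron--Stein inequality~\cite[Theorem~3.1]{BLM} states that
\(\Var_JU\le\sum_{i\in J}\E_J\Var_iU\). The Poincar\'e inequality for each column
then gives the first bound.

Let \(a_k=\Norm U_{k,J}\) and \(b_k=\Norm{\nabla_JU}_{k,J}\). For \(k\ge4\), apply
the first bound to \(U^{k/2}\) and use H\"older's inequality:
\[
    a_k^k=a_{k/2}^k+\Var_J\big(U^{k/2}\big)
    \le a_k^{k-2}\Big(a_{k/2}^2+\frac{k^2}4\,C_P\,b_k^2\Big).
\]
Since \(a_2^2\le C_Pb_2^2\) and \(b_k\) is nondecreasing in \(k\), induction gives
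\(a_k^2\le C_Pk^2b_k^2\).

Both bounds extend to every integrable \(C^1\) function \(U\): apply them to
\(m\tanh(U/m)\), let \(m\to\infty\), and use Fatou's lemma. The entries of \(X\)
have finite variance by hypothesis, so the second bound shows that all their
moments are finite. In particular, functions of polynomial growth are integrable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
S.~Aida and D.~Stroock.
Moment estimates derived from Poincar\'e and logarithmic Sobolev inequalities.
\emph{Math. Res. Lett.} 1 (1994), 75--86.

\bibitem{BSZ}
P.~C. Bellec, Y.~Shen and C.-H. Zhang.
Asymptotic normality of robust \(M\)-estimators with convex penalty.
\emph{Electron. J. Stat.} 16 (2022). arXiv:2107.03826.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi and P.~Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{Chatterjee2008}
S.~Chatterjee.
A new method of normal approximation.
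\emph{Ann. Probab.} 36 (2008), 1584--1610.

\bibitem{Chatterjee2009}
S.~Chatterjee.
Fluctuations of eigenvalues and second order Poincar\'e inequalities.
\emph{Probab. Theory Related Fields} 143 (2009), 1--40.

\bibitem{CGS}
L.~H.~Y. Chen, L.~Goldstein and Q.-M. Shao.
\emph{Normal Approximation by Stein's Method}. Springer, 2011.

\bibitem{DM}
D.~Donoho and A.~Montanari.
High dimensional robust M-estimation: asymptotic variance via approximate message
passing.
\emph{Probab. Theory Related Fields} 166 (2016), 935--969.

\bibitem{Dung}
N.~T. Dung.
Poisson and normal approximations for the measurable functions of independent
random variables. arXiv:1807.10925, 2018.

\bibitem{EBBLY}
N.~El Karoui, D.~Bean, P.~J. Bickel, C.~Lim and B.~Yu.
On robust regression with high-dimensional predictors.
\emph{Proc. Natl. Acad. Sci. USA} 110 (2013), 14557--14562.

\bibitem{LBK}
L.~Lei, P.~J. Bickel and N.~El Karoui.
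Asymptotics for high dimensional regression \(M\)-estimates: fixed design results.
\emph{Probab. Theory Related Fields} 172 (2018), 983--1079.

\bibitem{Louart}
C.~Louart.
A central limit theorem for regularized M-estimators. arXiv:2608.15034, 2026.

\bibitem{SZ}
Q.-M. Shao and Z.-S. Zhang.
Berry--Esseen bounds for functionals of independent random variables.
\emph{Stochastic Process. Appl.}, 2025.

\bibitem{SC}
P.~Sur and E.~J. Cand\`es.
A modern maximum-likelihood theory for high-dimensional logistic regression.
\emph{Proc. Natl. Acad. Sci. USA} 116 (2019), 14516--14525.

\bibitem{vanDerVaart}
A.~W. van der Vaart.
\emph{Asymptotic Statistics}. Cambridge University Press, 1998.

\bibitem{ZLTL}
T.~Zhang, C.~Louart, M.~Tiomoko and Z.~Liao.
An asymptotic one-sample surrogate for non-Gaussian ERM with general convex
regularization. arXiv:2611.27754, 2026.

\end{thebibliography}

\end{document}
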